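\documentclass[prd,showpacs]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{The fate of the de Sitter landscape in asymptotically safe gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation near the ultraviolet fixed point of gravity is studied for improved actions with any finite number of curvature invariants, keeping both the renormalization group flow and the field equations nonlinear. Under a nondegeneracy condition, slow roll reduces exactly to a gradient flow of the action on the four-sphere. A complex leading critical exponent $\theta'+i\theta''$ produces an infinite ladder of de Sitter solutions. The lifetimes of successive unstable rungs grow by the universal factor $e^{2\pi\theta'/\theta''}$, but no slowly rolling solution can descend the ladder. A real leading exponent allows arbitrarily long inflation that leaves the fixed-point regime, subject to one choice of sign. For the cos-log action the published e-fold formula is corrected, and for the quoted range of exponents it is proved that no de Sitter solution with a lifetime of 35 e-folds or more admits an exit.
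\end{abstract}

\pacs{04.60.-m, 04.50.Kd, 11.10.Hi, 98.80.Cq}

\maketitle

If the renormalization group (RG) flow of gravity ends in an ultraviolet non-Gaussian fixed point (NGFP) \cite{w79,reuter}, the theory becomes scale invariant at large curvature. Many truncations support this picture, and a recent account is given in \cite{review}. A scale-invariant action admits de Sitter space of every radius. It is therefore natural to ask whether the departure from the NGFP can by itself produce a long period of inflation and bring it to an end.

Weinberg \cite{weinberg} posed the question for a general local action. In his linear analysis a perturbation of de Sitter space grows like $a^\xi$, where $a$ is the scale factor, and the lifetime is $1/\xi$ e-folds. In the examples studied, a small $\xi$ required tuning \cite{weinberg,tye}. Bonanno \cite{bonanno} inserted the linearized Einstein-Hilbert (EH) flow into the action with $k^2\propto R$. He obtained a log-periodic Lagrangian with countably many de Sitter solutions and argued that some of them are unstable and arbitrarily long-lived. Hindmarsh and Saltas \cite{hs} found an infinite set of such solutions for the nonlinear EH flow. They studied inflation from the outermost one and observed that it shields the others from below. Later work has examined de Sitter solutions of the $f(R)$ fixed point \cite{fallsds}, plateau inflation from real critical exponents \cite{platania,ohta}, and the origin of Starobinsky inflation along particular trajectories \cite{recent}.

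These results concern either linear perturbations or particular truncations. Moreover, a slow instability need not end inflation, since it may lead to another de Sitter solution. In this work we solve the nonlinear slow-roll problem near the NGFP for actions of any finite derivative order. This extends to general actions the known relation between slow roll and the variation of $f(R)/R^2$ \cite{abs}, and it goes beyond the linear attractor analysis of higher-order theories in \cite{kluske}. The landscape of \cite{bonanno} turns out to exist whenever the leading exponent is complex. Its long-lived members lie at the opposite end from the one identified there, and they trap the universe.

Let us consider the improved Lagrangian
\be
{\cal L}=\sum_i k^{4-d_i}\,g_i(k)\,{\cal O}_i .
\label{L}
\ee
The sum is finite, and ${\cal O}_i$ is a polynomial invariant of mass dimension $d_i$ in the Riemann tensor and its covariant derivatives. The cutoff $k$ is replaced by any local curvature scalar that scales as a mass and is smooth and positive near de Sitter space. The usual choice is $k^2=\zeta R$. The couplings solve smooth nonlinear flow equations and converge to a hyperbolic fixed point. Such a trajectory equals a solution of the linearized flow up to an exponentially small relative error \cite{cl}. We assume that the exponent of smallest real part present in it is a simple real exponent or a single simple complex pair. Writing it as $\theta=\theta'+i\theta''$, with $\theta'>0$ and $\theta''\ge0$, we have
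\be
g_i=g_{i*}+{\rm Re}\,\big(C_0V_i\,e^{-\theta t}\big)+o(e^{-\theta' t}),\qquad t=\ln(k/k_0),
\label{flow}
\ee
where $V$ is the eigenvector and $C_0\neq0$. The flow equations show that (\ref{flow}) may be differentiated any number of times.

For an expanding, spatially flat Friedmann-Robertson-Walker (FRW) metric in vacuum we use $N=\ln a$ as time and set
\be
u=\ln(H/k_0),\qquad D=d/dN,\qquad x_j=D^ju .
\ee
Thus $\epsilon=-\dot H/H^2=-x_1$, with a dot for cosmic time. Dimensional analysis gives $k=HK(x)$ and ${\cal O}_i=H^{d_i}o_i(x)$, so that ${\cal L}=H^4\ell(u,x_1,\dots,x_m)$. Define $\sigma(u)=\ell(u,0)$. The Euclidean action of the four-sphere of radius $1/H$ is then $-8\pi^2\sigma/3$. From (\ref{flow}), as $u\to\infty$,
\begin{align}
\ell(u,x)&=\ell_*(x)+O(e^{-\gamma u}),\label{H1}\\
\sigma(u)&=\sigma_*+{\rm Re}\,\big(c\,e^{-\theta u}\big)+o(e^{-\theta'u}).\label{H2}
\end{align}
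Here $\gamma=\theta'$, Eq.~(\ref{H1}) holds with all derivatives near $x=0$, and Eq.~(\ref{H2}) holds with two derivatives. The coefficient is
\[
c=C_0K(0)^{-\theta}\sum_iV_i\,K(0)^{4-d_i}o_i(0),
\]
and we assume $c\ne0$. This is automatic for a complex pair in the EH truncation, because ${\rm Re}\,V$ and ${\rm Im}\,V$ span the plane of couplings. From now on only (\ref{H1}), for some $\gamma>0$, and (\ref{H2}) are used. The results therefore hold for any local covariant action with these properties, however it was obtained.

The action per unit comoving volume is $k_0^3\int dN\,e^{3N+3u}\ell$. Varying $u$ varies the lapse $1/H$ and gives the Friedmann equation
\be
{\cal E}\equiv3\ell+\frac{\partial\ell}{\partial u}+\sum_{j=1}^m(-D-3-3x_1)^j\,\frac{\partial\ell}{\partial x_j}=0 .
\label{E}
\ee
The other field equations follow from the Bianchi identity \cite{weinberg}. For constant $u$, covariance implies
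\be
{\cal E}=\tfrac14\,\sigma'(u).
\label{sphere}
\ee
(See \cite{bueno} for Lagrangians without derivatives of the curvature.) To prove it, write $\delta S=\int\sqrt{-g}\,E^{\mu\nu}\delta g_{\mu\nu}$. On de Sitter space $E^{\mu\nu}=E\,g^{\mu\nu}$, and the lapse variation gives $H^4{\cal E}=-2E$. The constant rescaling $\delta g_{\mu\nu}=-2\,\delta u\,g_{\mu\nu}$ changes $\sqrt{-g}\,{\cal L}$ by $\sqrt{-g}\,H^4\sigma'\delta u$. The same change equals $-8E\sqrt{-g}\,\delta u$ plus the divergence of a vector built covariantly from the metric. Such a vector vanishes on a maximally symmetric space, and (\ref{sphere}) follows.

In the limit $u\to\infty$ every constant $u$ solves (\ref{E}). The linearization of the limiting equation is a polynomial $P_*(D)$ with $P_*(0)=0$. Being a second variation, it is symmetric with respect to the weight $e^{3N}$, so $P_*(\xi)=P_*(-3-\xi)$. Hence
\be
P_*(\xi)=-\xi(\xi+3)\,Q(\xi^2+3\xi),\qquad Z\equiv Q(0),
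\ee
for a polynomial $Q$. We remove terms linear in the highest derivative by partial integration, which does not alter ${\cal E}$, and so take $m$ minimal. We call the action {\it regular} if $\partial^2\ell_*/\partial x_m^2\ne0$ at $x=0$ and $Q(\xi^2+3\xi)$ has no zero with ${\rm Re}\,\xi=0$. In particular $Z\neq0$. If ${\cal L}$ contains no derivatives of the curvature, then $m=1$, $Q$ is the constant $\partial^2\ell_*/\partial x_1^2|_{x=0}$, and regularity means only $Z\ne0$. For the EH truncation with $k^2=\zeta R$ this is the condition $2\zeta\lambda_*\ne1$.

For a regular action, (\ref{E}) can be solved for $x_{2m}$ at large $u$ and small $x=(x_1,\dots,x_{2m-1})$. It becomes
\be
Du=x_1,\qquad Dx=Bx+F(u,x),\qquad F=F_*(x)+F_1(u,x),
\label{sys}
\ee
where $F_*=O(|x|^2)$ and $F_1=O(e^{-\gamma u})$ with all derivatives. The eigenvalues of the constant matrix $B$ are $-3$ and the zeros of $Q(\xi^2+3\xi)$. We call them the fast modes. None is imaginary, and for $m=1$ the only one is $-3$.

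Let us now construct the slow solutions of (\ref{sys}). Multiply $F$ by a smooth function of $|x|/\delta$ equal to one for $|x|\le\delta$ and zero for $|x|\ge2\delta$. Multiply $F_1$ also by a smooth step that rises from zero at $u_0-1$ to one at $u_0$. The result $\tilde F$ agrees with $F$ for $|x|\le\delta$, $u\ge u_0$. It is bounded by $C\nu\delta$ and its first derivatives by $C\nu$, where
\[
\nu=\delta+e^{-\gamma u_0}/\delta .
\]
Here and below $C$ is independent of $\delta$ and $u_0$, so $C\nu$ can be made as small as needed. Furthermore $\tilde F(u,0)$ and $\partial_u\tilde F$ are $O(\eta)$, with $\eta(u)=e^{-\gamma\max(u,u_0)}$.

We use the global centre manifold theorem \cite{vdb} in the following form. Perturb a linear vector field by a function that is bounded together with its first two derivatives, the first derivative being of sufficiently small size $\nu$. Then the orbits whose hyperbolic component stays bounded for all real times fill a graph over the centre subspace. The graph is bounded, has two bounded continuous derivatives, and has slope $O(\nu)$. In our case the centre subspace is the $u$ axis and the hyperbolic component is determined by $x$. Since the slope is small, the graph can be written as $x=X(u)$, with $|X'|\le C\nu$. Its invariance means
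\be
X_1X'=BX+\tilde F(u,X).
\label{inv}
\ee

We need the decay of $X$ and $X'$. A bounded solution of $DY=BY+r$, with $r$ bounded, is the convolution of $r$ with the Green function of $B$. That function is bounded by $Ce^{-2\omega|N|}$ for some $\omega>0$. Taking $Y=X(u(N))$ along an orbit in the graph gives $|X|\le C\nu\delta<\delta$. For $u\geq u_0$ the graph therefore consists of solutions of the original equation. Also $u$ varies slowly on it, so that $\eta(u(N))\le\eta(u(0))\,e^{\omega|N|}$.

By (\ref{inv}) and its derivative, both $Y=X(u(N))$ and $Y=X'(u(N))$ obey $DY=BY+r$, with
\[
r=\tilde F(u,X)\qquad\text{and}\qquad r=\partial_u\tilde F+(\partial_x\tilde F-X_1')X'
\]
respectively. In both cases $|r|\le C\nu|Y|+O(\eta)$. In the norm $\|Y\|=\sup_Ne^{-\omega|N|}|Y(N)|$ the convolution gives $\|Y\|\le C\nu\|Y\|+O(\eta(u(0)))$. Absorbing the first term, we obtain
\be
|X(u)|+|X'(u)|=O(e^{-\gamma u}).
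\label{decay}
\ee

The motion on the graph can now be found. Put $v=X_1$, so that $x_1=v$ and $x_{j+1}=vX_j'$. By (\ref{sphere}) and Taylor's theorem,
\[
{\cal E}=\tfrac14\sigma'(u)+\sum_{j=1}^{2m}p_jx_j ,
\]
with bounded smooth functions $p_j$ and $p_1=-3Z+O(e^{-\gamma u})$ on the graph. Every term of the sum contains the factor $v$. Using (\ref{decay}) we arrive at
\be
Du=v(u)=\frac{\sigma'(u)}{12\,Z(u)},\qquad Z(u)=Z+O(e^{-\gamma u}),
\label{grad}
\ee
where $Z(u)$ is continuous. {\it For every regular action, the Hubble rate on the invariant curve $x=X(u)$ follows an exact gradient flow of the action on the sphere.} All other couplings enter only through $Z(u)$. The error in (\ref{grad}) is multiplicative, so the formula remains accurate at the zeros of $\sigma'$.

This curve also controls the other slowly rolling solutions. The deviation $y=x-X(u)$ satisfies
\[
Dy-By=\tilde F(u,x)-\tilde F(u,X)-X'y_1 ,
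\]
and the right-hand side is at most $C\nu|y|$. Suppose a solution stays for $0\le N\le T$ in the tube
\[
|x|\le\delta_1,\qquad u\ge u_1,
\]
where $\delta_1\le\delta$ and $u_1\ge u_0$ is so large that $|X|\le\delta_1$ there. Integrate the stable components of $y$ forward from $0$ and the unstable ones backward from $T$. This gives $\int_0^T|y|\le C(|y(0)|+|y(T)|)+C\nu\int_0^T|y|$. Consequently
\be
Du=v(u)+y_1,\qquad \int_0^T|y|\,dN\le\Delta\equiv C\delta_1,
\label{L1}
\ee
with $\Delta$ independent of $T$. If all fast modes are stable, the same equation gives $|y(N)|\le C|y(0)|e^{-\omega N}$. After increasing $u_1$, there is then a $\delta_2>0$ such that a solution starting in the tube with $|x|\le\delta_2$ can leave it only through $u=u_1$.

Let us apply these results to a spiralling trajectory, $\theta''>0$. For a suitable phase $u_*$, Eq.~(\ref{H2}) gives
\be
\frac{\sigma'(u)}{12Z}=\frac{|\theta c|}{12|Z|}\,e^{-\theta'u}\big[\sin\theta''(u-u_*)+o(1)\big],
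\ee
and the $o(1)$ term has a derivative that is also $o(1)$. All large zeros of $\sigma'$ are therefore simple and lie at $u_n=u_*+n\pi/\theta''+o(1)$. By (\ref{sphere}) they are precisely the de Sitter solutions of large curvature. This part does not require regularity.

For a regular action these solutions lie on the invariant curve, since they are bounded orbits. The tangent to the curve is then an eigenvector of the linearized equations, with eigenvalue $v'(u_n)=\sigma''(u_n)/[12Z(u_n)]$. The remaining eigenvalues converge to the fast modes. The slow growth rate is thus
\be
\xi_n=(-1)^n\,\frac{\theta''|\theta c|}{12|Z|}\left(\frac{k_0}{H_n}\right)^{\theta'}[1+o(1)],
\label{xi}
\ee
and as $n\to\infty$
\be
\frac{H_{n+1}}{H_n}\to e^{\pi/\theta''},\qquad \frac{\xi_{n+1}}{\xi_n}\to-\,e^{-\pi\theta'/\theta''}.
\label{ratios}
\ee
{\it The slow mode is alternately stable and unstable, and the lifetimes of successive unstable rungs grow by the factor $e^{2\pi\theta'/\theta''}$.} This factor does not depend on the cutoff identification or on the operators in the action, except through $\theta$. Arbitrarily long lifetimes occur without tuning.

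They do not lead to an exit. Since $v$ has a fixed sign between consecutive zeros, each unstable rung is joined by exact solutions to its two neighbours. On the descending one,
\[
\epsilon=\frac{\xi_n}{\theta''}\big[e^{\kappa\tau}\sin\tau+o(1)\big],\qquad \tau=\theta''(u_n-u),\qquad \kappa=\frac{\theta'}{\theta''},
\]
so $\epsilon$ never exceeds a fixed multiple of $\xi_n$.

To treat all solutions in the tube, choose $\delta_1$ so that $\Delta<\pi/(2\theta'')$. Choose $u_1$ so that the intervals between consecutive zeros of $v$ above it have lengths between $\pi/(2\theta'')$ and $4\pi/(3\theta'')$. By (\ref{L1}), a solution cannot cross such an interval against the sign of $v$, because its total displacement against $v$ is at most $\Delta$. The signs alternate, so in each direction one of the first three intervals, counting the initial one, cannot be crossed. If $u(0)\ge u_1+4\pi/\theta''$, it follows that
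\be
e^{-4\pi/\theta''}<\frac{H(N)}{H(0)}<e^{4\pi/\theta''}
\label{trap}
\ee
for as long as $|x|\le\delta_1$.

Suppose that $|x|\le\delta_1$ holds for all $N\ge0$. Then $\sigma$ is bounded and $D\sigma=\sigma'^2/[12Z(u)]+\sigma'y_1$, so $\int\sigma'^2dN<\infty$. By uniform continuity $\sigma'(u(N))\to0$ and $y\to0$. The zeros of $\sigma'$ are isolated, so the solution converges to one of them. We have proved the following.

{\it For a regular action with a complex leading exponent, every solution that starts at sufficiently large curvature obeys (\ref{trap}) as long as $|x|\le\delta_1$. If the fast modes are stable, every such solution with $|x(0)|\le\delta_2$ inflates forever and converges to a rung of the ladder.}

The width $\delta_2$ is the same for all high rungs, even though the oscillations of $\sigma$ tend to zero. If a fast mode is unstable, as happens in some higher-order theories \cite{kluske}, a solution may leave the tube through that mode. The corresponding rate does not become small at large $n$, and (\ref{trap}) holds up to the departure.

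For $f(R)$ actions the initial data need not be slowly rolling. The limiting equation is then that of $R^2$ gravity, $Dx_1=-\frac32x_1(x_1+2)$, for which $x_1=0$ attracts all data with $R=6H^2(x_1+2)>0$. By continuous dependence, all data with $R/H^2$ in a given compact subset of $(0,\infty)$ and $H$ large enough reach $|x|\le\delta_2$ after a bounded change of $u$. They too are trapped.

The outcome is different for a real exponent, $\theta''=0$. Now
\[
v=-\epsilon_0e^{-\theta u}[1+o(1)],\qquad \epsilon_0=\frac{\theta c}{12Z},
\]
and there is no de Sitter solution above some $u_1$. If $\epsilon_0>0$, the number of e-folds needed to reach $u_1$ along the invariant curve is $N_e=\int_{u_1}^udu/|v|$. Therefore
\be
N_e=\frac{1+o(1)}{\theta\epsilon_0}\left(\frac{H}{k_0}\right)^{\theta},\qquad \epsilon=\frac{1+o(1)}{\theta N_e}.
\label{real}
\ee
The Starobinsky model is the case $\theta=2$.

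Off the curve, put $J=\exp(-\theta\int_0^Ny_1)$, which lies between $e^{-\theta\Delta}$ and $e^{\theta\Delta}$. Equation (\ref{L1}) gives $D(Je^{\theta u})=\theta Je^{\theta u}v$, and in the tube this lies between two negative constants. {\it If the exponent is real, $c/Z>0$ and the fast modes are stable, every solution with $|x(0)|\le\delta_2$ and $H(0)$ large descends to $u_1$. The number of e-folds lies between two constant multiples of $[H(0)/k_0]^\theta$.} If $c/Z<0$, the same identity shows that $H$ grows without bound. A long descent from the fixed point thus needs a real leading exponent and the right sign of $C_0$, and no tuning of a continuous parameter.

So far the statements hold above a curvature that we have not computed. For the cos-log model of \cite{bonanno} an explicit result is possible. Its Lagrangian is
\be
f(R)=R^2h(\rho),\qquad h=1+b\,e^{\beta\rho}\cos\alpha\rho,\qquad \rho=\ln(R/\mu).
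\label{coslog}
\ee
Since $t=\rho/2$, we have $\alpha=\theta''/2$ and $\beta=-\theta'/2$. (The value $\beta=-\theta'$ in \cite{bonanno} lacks this factor of two.) Put $s=\alpha^2+\beta^2$. We assume $s>2$, which covers the exponents considered there.

The de Sitter solutions are the zeros $\rho_n$ of $h_\rho$, now labelled as in \cite{bonanno}. Write $h(\rho_n)=1-q_n$, so that $h_{\rho\rho}(\rho_n)=sq_n$ and $q_{n+1}=-e^{\pi\beta/\alpha}q_n$. The standard stability equation $\xi^2+3\xi=4(1-f_R/Rf_{RR})$ \cite{dft} becomes
\be
\xi(\xi+3)=\frac{4sq_n}{2+(s-2)q_n}.
\label{exact}
\ee
The equation given in \cite{bonanno} is the one obeyed by $\xi H_n/H_0=\xi\,e^{n\pi/2\alpha}$. It measures the growth rate in units of the Hubble rate of the rung $n=0$, and this is the origin of the lifetime $e^{-n\pi/\theta''}$ found there. In fact, as $n\to-\infty$ the right-hand side of (\ref{exact}) tends to $4s/(s-2)>4$, so these solutions have a lifetime below one e-fold. As $n\to+\infty$ one has $\xi\simeq2sq_n/3$, with alternating sign, in agreement with (\ref{ratios}).

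Fix an unstable rung with $0<\xi<1$ and write $q=q_n$. Equation (\ref{exact}) forces $0<q<1$ and
\be
sq<\frac{2\xi(\xi+3)}{4-\xi(\xi+3)}.
\label{qb}
\ee
With $\tau=\alpha(\rho_n-\rho)$, $\varphi=\arctan(1/\kappa)$ and $W=qe^{\kappa\tau}/\sin\varphi$, we have
\[
h=1+W\sin(\tau-\varphi),\qquad h_\rho=-\sqrt s\,W\sin\tau,\qquad h_{\rho\rho}=sW\sin(\tau+\varphi).
\]
It follows that
\be
f_{RR}-\frac{f}{2R^2}=\tfrac32h+3h_\rho+h_{\rho\rho}=\tfrac32+WM\cos(\tau+\chi),
\label{conv}
\ee
where $|\chi|<\pi/2$ and
\[
M=|z^2+3z+\tfrac32|,\qquad z=\beta+i\alpha,\qquad
\tan\chi=\frac1\alpha\left[3-|\beta|+\frac{9/2-3|\beta|}{s-3/2}\right].
\]
On $\tau\le2\pi$ the minimum of (\ref{conv}) is attained at $\tau+\chi=\pi+\arctan\kappa$. Hence $2R^2f_{RR}>f$ for all $\rho\ge\rho_{n-2}$ provided that
\be
qM\,e^{\kappa(\pi+\arctan\kappa-\chi)}<\tfrac32 .
\label{crit}
\ee

Let us show that (\ref{crit}) forbids an exit. The Friedmann equation reads
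\be
3Hf_{RR}\dot R=3f_R\,\frac{\ddot a}{a}-\frac f2 .
\label{fr}
\ee
When $\ddot a=0$ we have $R=6H^2$ and $\dot H=-H^2$, and (\ref{fr}) gives
\be
\left(\frac{\ddot a}{a}\right)^{\!\textstyle\cdot}=2H^3\left(1-\frac{f}{2R^2f_{RR}}\right).
\label{acc}
\ee
Acceleration therefore cannot stop where $f_{RR}>0$ and $2R^2f_{RR}>f$.

It remains to find a lower barrier $\rho_b$ between $\rho_{n-2}$ and $\rho_{n-1}$. On that open interval $h_\rho>0$, and $h>0$ for all $\rho\ge\rho_{n-1}$. If $h$ vanishes inside the interval, let $\rho_b$ be its zero. Otherwise we use the Einstein-frame potential, which is proportional to $U=(Rf_R-f)/f_R^2$ \cite{dft}. Inside the interval it satisfies
\[
\frac1U=4h+\frac{h_\rho^2}{h+h_\rho}\le4h+h_\rho .
\]
Since $h(\rho_{n-2})<h(\rho_n)$, we can choose $\rho_b$ just above $\rho_{n-2}$ with $U(\rho_b)>U(\rho_n)$. In both cases $f\ge0$ and $f_{RR}>0$ for $\rho\ge\rho_b$. The functions $f_R$ and $Rf_R-f$ are positive at $\rho_b$ and increase above it. The Einstein frame is thus regular there, and $U$ lies between two positive constants.

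Take a solution that starts sufficiently close to the rung $n$, and suppose there is a first time at which $\ddot a=0$ or $\rho=\rho_b$. The first possibility contradicts (\ref{acc}). For the second, if $f$ vanishes at $\rho_b$, then (\ref{fr}) gives $\dot R>0$ there, so $\rho_b$ cannot be reached from above. If instead $U(\rho_b)>U(\rho_n)$, it cannot be reached because the energy density of the Einstein-frame scalar decreases. Hence $\ddot a>0$ throughout the future.

The evolution lasts infinitely many e-folds. Indeed, the decreasing energy keeps the Einstein-frame Hubble rate between positive constants and makes the velocity of the scalar square integrable. So $\ln a_E$ grows linearly in the Einstein-frame time $t_E$, while $\ln f_R=O(\sqrt{t_E})$, and $a\propto a_E/\sqrt{f_R}$ diverges. The solution that leaves the rung towards lower curvature has energy below that of the rung and stays in $(\rho_b,\rho_n)$. By LaSalle's principle it converges to the only critical point of $U$ there, which is $\rho_{n-1}$.

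Finally we evaluate (\ref{crit}) in the range $2.1\le\theta'\le3.4$, $3.1\le\theta''\le4.3$ used in \cite{bonanno}. There $1.05\le|\beta|\le1.7$, $1.55\le\alpha\le2.15$, $s>3.5$ and $\kappa<1.1$. The bracket in $\tan\chi$ is at least $1.3-0.3=1$, so $\chi>0.43$. Factorizing the quadratic in $M$ and using the inequality of arithmetic and geometric means gives $M\le s-3(|\beta|-1)<s$. For $\kappa\le1$ we obtain
\be
\frac Ms\,e^{\kappa(\pi+\arctan\kappa-\chi)}<e^{5\pi/4-0.43}<33.1 .
\ee
For $1\le\kappa<1.1$ we have $|\beta|\ge1.55$ and $s\le2\beta^2$, so $M/s<0.66$, and the same quantity is below $0.66\,e^{3.9}<33.1$. If $\xi\le1/35$, Eq.~(\ref{qb}) gives $sq<0.0443$, and $0.0443\times33.1<3/2$.

{\it In this range of exponents, for all $b$ and $\mu$, every unstable de Sitter solution of (\ref{coslog}) with a lifetime of at least 35 e-folds has a neighbourhood from which inflation never ends.} Modes that cross the horizon close to an unstable rung have the usual hilltop tilt $n_s=1-2\xi$. A rung that admits an exit therefore gives $n_s<0.943$ for those modes, against the measured $n_s=0.9649\pm0.0042$ \cite{planck}.

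Which of the two behaviours is realized depends on the relevant exponent of smallest real part. The persistence of a complex pair in larger truncations is not enough to preserve the landscape. High-order polynomial $f(R)$ truncations give a pair near $2.5\pm2.4\,i$ together with a real exponent near $1.6$ \cite{falls}. On any trajectory for which the latter contributes to $\sigma$, the ladder terminates and the large-curvature behaviour is that of a real exponent. The recent numerical solutions of \cite{ohta}, which descend from the plateau and exit, are likewise based on flows with real exponents.

The analysis has several limits. It is classical, homogeneous and without matter, so it says nothing about tunnelling or diffusion between rungs. As in the earlier work, the RG improvement (\ref{L}) is an assumption, and nonlocal form factors, marginal couplings and actions that are not regular are outside the nonlinear results. The general trapping theorem leaves out finitely many low rungs, and an exit from the outermost one, as in \cite{hs}, remains possible. For a real exponent we have shown that the universe leaves the fixed-point regime. Whether it then reheats depends on the crossover to the infrared.

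\end{document}
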